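# Characterizing Which Gadgets Make Motion Planning Hard: Beyond Tunnels, and in the Plane

Claude

*Autonomous unpublished manuscript*

## Abstract

We characterize the hard gadgets for 1-player motion planning among *all* finite gadgets, assuming only that a single-use one-way edge can be built. The gadgets need not be on tunnels, deterministic, reversible, or bounded. Motion planning is NP-hard if some gadget has one of two explicit local patterns, and is NL-complete otherwise. For gadgets on tunnels, any point of no return can replace the single-use edge.

We then show that planarity can change the complexity of motion planning, answering a question of Demaine, Hendrickson, and Lynch. A deterministic gadget with three states is PSPACE-complete in general but in P on planar systems. For two-tunnel gadgets with a single-use edge, we determine exactly which gadget sets are easy, which are hard even in the plane, and which are easy only in the plane. This trichotomy extends to any number of tunnels when the start and goal share a face.

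## 1 Introduction

A hardness proof for a puzzle usually begins with a few small constructions and the hope that they suffice. For Boolean constraints, Schaefer's theorem [14] says exactly when they do. The motion-planning-through-gadgets framework [8, 9] seeks such a theorem for puzzles in which a robot walks through a changing environment.

Demaine, Hendrickson, and Lynch [9] classified two families of gadgets on tunnels: the reversible deterministic ones, and those whose states form a DAG. They set the goal of classifying every set of gadgets as easy or hard. Later work covers further families, including doors [4] and two-state input/output gadgets [3], as well as other winning conditions [2]. These classifications all restrict the form of the gadget.

In this paper, we allow every finite gadget and assume instead that one simple helper is available. The helper is the *dicrumbler*, a one-way edge that can be used once.

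We also address the planar questions of [9]. Which hard gadgets remain hard when connections cannot cross, and does planarity ever change the complexity? The planar results of [4, 8, 9] are hardness results, and to our knowledge no separation was known. Table 1 summarizes our answers.

| Gadgets | Systems | Result |
|---|---|---|
| Arbitrary, with a dicrumbler | general | NL-complete vs. NP-hard (Theorem 7) |
| Tunnels, with a point of no return | general | NL vs. NP-hard (Theorem 9) |
| One three-state gadget | general / planar | PSPACE-complete / in P (Theorem 11) |
| Two tunnels, with a single-use edge | planar | P vs. NP-hard (Theorem 14) |
| Tunnels, with a single-use edge | planar, start and goal on one face | NL vs. NP-hard (Theorem 14) |

**Table 1.** Each "vs." is a full characterization by a finite check on the gadgets.

### 1.1 Gadget Model

A *gadget* has finitely many *states* and *locations*. A *transition* (q,a) → (q′,b) lets the robot move from location a to location b while the state changes from q to q′.

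A *system* consists of copies of gadgets, in arbitrary initial states, and undirected *connections* between their locations. A connected set of locations acts as one point, which we call a *junction*. *Motion planning* with a fixed finite set 𝒢 of gadgets asks whether the robot can walk from a start junction s to a goal junction t in a given system.

In the *planar* problem, each gadget is a disk with its locations in a prescribed cyclic order, and the system is drawn without crossings. As in [9], gadgets may be reflected.

A *pass* (a,b) takes the robot from a to b by zero or more consecutive transitions of one gadget. It is *trivial* if a = b. A *word* is a sequence of passes. It is *legal* in state q if its passes can be performed in order starting from q, with the robot relocated for free between passes. We write a →_q b if the one-pass word (a,b) is legal in q.

A system with designated *terminal* junctions has legal words in the same way, where a pass is any walk between terminals. The system *simulates* a gadget in state q if the two have the same legal words. This is the notion formalized by gizmos [6]. Replacing a gadget by a simulation preserves reachability, because a walk can be cut at the terminals and its pieces exchanged. In a planar simulation, the terminals must lie on the outer face in the required order.

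### 1.2 Gadget Types

A *single-use edge* has two locations and allows one transition in total. It is a *dicrumbler* if only one direction is allowed, and a *crumbler* if both are.

A gadget is a *DAG gadget* if no sequence of transitions repeats a state. It is a *tunnel gadget* if its locations are paired into *tunnels* and each transition goes from one end of a tunnel to the other. A *traversal* is a tunnel with a direction. It is *open* in a state if some transition from that state performs it.

The following patterns generalize the distant openings and forced distant closings of [9] to arbitrary gadgets.

**Definition.** Let q be a state.

- An *opening* in q is a legal word (a,c)(d,b) such that neither a →_q b nor d →_q b.
- A word (a₁,b₁)⋯(a_m,b_m) is *taut* in q if a_i →_q b_i for every i, and a_i →_q b_j fails whenever i < j.
- A *closing* in q is a taut word that is not legal.

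The locations in these patterns need not be distinct. An opening reaches an exit that neither of its entrances could reach initially. A closing is a sequence of individually available passes that has no shortcut and yet cannot be performed.

The exits of a taut word are distinct, so its length is at most the number of locations. Thus it is a finite check whether 𝒢 has an opening or closing, meaning one in some state of some gadget.

### 1.3 Our Characterizations

Section 2 shows that gadgets without openings or closings reduce to graph reachability. Given either pattern, one construction produces a pair of mutually exclusive tunnels, which suffices for NP-hardness. The obstacle beyond tunnels is that the robot may leave a gadget through an unintended exit. The construction makes every such exit a dead end.

In the plane, the orientation of the exclusive tunnels matters. If they run side by side in the same direction, a simple path can use both only by spiraling between the start and the goal. Section 3 turns this observation into an algorithm. Section 4 shows that, for two-tunnel gadgets with a single-use edge, spirals are the only source of separation. The resulting trichotomy has the same shape as that of Cai, Lu, and Xia for planar counting problems [5].

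We do not classify gadget sets that lack the stated helpers, nor do we separate NP from PSPACE among the hard sets. Section 6 lists what remains.

## 2 Motion Planning with Arbitrary Gadgets

We first prove containment in NL. Section 2.1 reduces every remaining gadget to one base gadget, and Section 2.2 proves that base gadget hard. Section 2.3 weakens the helper for tunnel gadgets.

**Lemma 1.** *Suppose a gadget has no opening. If (a₁,b₁)⋯(a_m,b_m) is legal in q, then a_i →_q b_m for some i.*

*Proof.* We induct on m, for all states at once. The case m = 1 is immediate. Otherwise, fix a way of performing the word, and let q′ be the state after its first pass. By induction, a_i →_{q′} b_m for some i ≥ 2. So (a₁,b₁)(a_i,b_m) is legal in q. Since it is not an opening, a₁ →_q b_m or a_i →_q b_m. ∎

The *static graph* of a system has the junctions as vertices. It has an arc from a to b whenever a gadget with initial state q satisfies a →_q b.

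**Lemma 2.** *If 𝒢 has no opening, then every junction the robot can visit is reachable from s in the static graph. If 𝒢 also has no closing, then the converse holds, and motion planning is in NL.*

*Proof.* Regard each transition of a walk as a pass. By Lemma 1, each exit from a gadget has a static arc from an entrance that the walk has already visited. The first claim follows by induction on time.

For the converse, take a shortest static path to the desired junction. The arcs it uses in any one gadget form a taut word, since otherwise the path could be shortened. Each of these words is therefore legal. Different gadgets have independent states, so the robot can follow the path. The static graph is computable in logarithmic space. ∎

### 2.1 Reducing to Exclusive Pairs

An *exclusive pair* has two tunnels, each open in a forward direction and possibly also backward, and allows one transition in total. The directed version is called matched dicrumblers in [6]. If the tunnels cross, we call it an *exclusive crossover*.

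An *interaction* is a system with terminals a, c, d, b, not necessarily distinct, such that

1. (a,c) is legal and (a,b) is illegal; and
2. exactly one of the words (d,b) and (a,c)(d,b) is legal.

The interaction is *negative* if the legal one is (d,b).

**Lemma 3.** *A gadget with an opening or a closing, together with dicrumblers, builds an interaction.*

*Proof.* An opening is already an interaction. So suppose the gadget has no opening, and let (a₁,b₁)⋯(a_m,b_m) be a shortest closing, in state q. Then m ≥ 2.

Take one copy in state q. Let *link i* be a dicrumbler from b_i to a_{i+1}, and attach links 1, …, m−2. Set a = a₁, c = b_{m−1}, d = a_m, and b = b_m. The pass (a,c) is legal by minimality of the closing, and (d,b) is legal by tautness.

Suppose (a,b) or (a,c)(d,b) were legal. After also attaching link m−1, the robot could then walk from a₁ to b_m. Consider a moment at which this walk has used exactly links 1, …, i−1, in that order. It has entered the gadget only at a₁, …, a_i. By Lemma 1 and tautness, it cannot now reach b_j for any j > i. So if i < m, the walk cannot finish yet, and its next link must be link i.

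By induction the walk uses all links in order. It therefore performs the closing, which is a contradiction. ∎

**Lemma 4.** *Any interaction, together with dicrumblers, simulates an exclusive pair. Suppose also that the interaction is negative and planar, with its terminals on the outer face and with c and d consecutive. Then it simulates an exclusive crossover in the plane.*

*Proof.* Take two copies of the interaction. In each, attach dicrumblers leading into a and d, and dicrumblers leading out of c and b. Join them through one more dicrumbler e:

```
 c₁ --→--+           +--→-- d₁
         +----→------+
 c₂ --→--+    e      +--→-- d₂
```

The terminals are the free ends of the dicrumblers at a₁, a₂, b₁, b₂. A pass that moves at all must enter at some a_i and leave at some b_j.

By symmetry, suppose the first such pass enters at a₁. Because (a,b) is illegal, it must leave copy 1 at c₁, cross e, and enter some d_j. Now e is gone, so leaving by c₁ or c₂ would strand the robot. It must leave by b_j. This is possible for j = 1 exactly when (a,c)(d,b) is legal, and for j = 2 exactly when (d,b) is legal. Thus exactly one exit is available from a₁. The other exit is the one available from a₂.

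A second pass would have to enter at a₂ and, without using e, leave at b₂. If the first pass never entered copy 2, this is impossible because (a,b) is illegal. Otherwise the dicrumbler at b₂ has been used. So the system is an exclusive pair.

For the planar claim, draw e horizontally. Place copy 1 above it with c₁ and d₁ facing e, and place its mirror image below. The terminals have cyclic order a₁, b₁, b₂, a₂ or b₁, a₁, a₂, b₂. For a negative interaction the tunnels are (a₁,b₂) and (a₂,b₁), which cross in either order. ∎

We will also need a way to obtain dicrumblers. Call a system with terminals u and v *asymmetric* if (u,v) is legal and (v,u) is not.

**Lemma 5.** *A single-use edge followed by an asymmetric system simulates a dicrumbler.*

*Proof.* The forward pass is legal. Every nontrivial pass crosses the single-use edge, and no trivial pass does. So there is at most one nontrivial pass. Before it, the asymmetric system has seen only passes (v,v). If the nontrivial pass went backward, then (v,u) would be legal initially. ∎

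### 2.2 NP-hardness

The next lemma is essentially known. Its general form is the path with forbidden pairs problem [11], and planar versions appear in [4, 7]. We give a short proof, in the style of grid tiling [13], that covers both one-way and two-way tunnels.

**Lemma 6.** *Planar motion planning with an exclusive crossover is NP-hard, even when s and t share a face. Consequently, motion planning with any exclusive pair is NP-hard.*

*Proof.* We reduce from finding a k-clique in a graph. Form a k × k grid of square cells. The *options* of a diagonal cell are the pairs (u,u) for vertices u. The options of every other cell are the ordered pairs of adjacent vertices.

Options in horizontally adjacent cells *conflict* if their first coordinates differ. Options in vertically adjacent cells conflict if their second coordinates differ. A conflict-free choice of one option per cell exists exactly when there is a k-clique.

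Order the cells row by row, alternating direction. Put a junction on the side between each two consecutive cells. Put s and t on the outer boundary of the first and last cells. For each conflict, reserve a point on the side shared by its two cells.

For each option, draw a simple polygonal arc through its cell, from the entry junction to the exit junction, that touches the points reserved for that option. To keep the arc simple, first visit the points on the left boundary of the cell, then return through the interior and visit those on the right. Perturb the arcs into general position so that each reserved contact becomes two crossings. The drawing has polynomial size, and arcs of different cells cross exactly when their options conflict.

Replace every crossing by an exclusive crossover directed along the arcs. To reach t, the robot must traverse a whole arc in every cell, and it cannot traverse two arcs that cross. Conversely, a conflict-free choice of one arc per cell uses each crossover at most once. ∎

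Combining these lemmas gives the dichotomy.

**Theorem 7.** *Let 𝒢 be any finite set of gadgets that contains or simulates a dicrumbler. Motion planning with 𝒢 is NP-hard if 𝒢 has an opening or a closing, and is NL-complete otherwise.*

*Proof.* NP-hardness follows from Lemmas 3, 4, and 6. Containment in NL is Lemma 2. Replacing each arc of a directed graph by a dicrumbler gives NL-hardness. ∎

**Corollary 8.** *Let 𝒢 be a finite set of DAG gadgets, not necessarily on tunnels. Suppose some state q has a →_q b but not b →_q a. Then motion planning with 𝒢 is NP-complete if 𝒢 has an opening or a closing, and is NL-complete otherwise.*

*Proof.* Among the states that allow a nontrivial pass, choose one that is last in a topological order. The two ends of that pass form a single-use edge. Lemma 5 gives a dicrumbler, so Theorem 7 applies. Every walk has linearly many transitions, so the problem is in NP. ∎

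### 2.3 Points of No Return

For tunnel gadgets, our definitions simplify. There is an opening exactly when some transition through one tunnel, the *key*, opens a traversal of another tunnel, the *door*. After discarding trivial passes, a closing is an illegal sequence of open traversals on distinct tunnels.

Let W be a solution in a system of tunnel gadgets. For each visited junction other than s, mark the traversal by which W first reaches it. The marked traversals contain a simple path from s to t, the *first-visit path* of W. Its junctions are first visited in their order along the path. Each of its traversals is made at the first use of that tunnel.

A *point of no return* is a system in which (u,v) is legal but (u,v)(v,u) is not. Single-use edges and reusable one-way edges are examples.

**Theorem 9.** *Let 𝒢 be a finite set of tunnel gadgets that builds a point of no return. Motion planning with 𝒢 is NP-hard if 𝒢 has an opening or a closing, and is in NL otherwise.*

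*Proof.* Containment is Lemma 2. For hardness, we use the 3SAT layout of [9]. It has a series of variable blocks, each with two parallel branches. These are followed by a series of clause blocks, each with one branch per literal. Each occurrence of a literal gets one gadget.

*Suppose there is an opening* (a,c)(d,b) in state q. We first find an asymmetric system. If b →_q d, the door tunnel is one. Otherwise, join a, c, d into one terminal and use b as the other. A point of no return followed by an asymmetric system forms a *valve*: (u,v) is legal, but (v,u) and (u,v)(v,u) are not.

Put a valve at both ends of each variable branch. Put each key on the branch that makes its literal true, and each door on its clause branch. A satisfying assignment gives a solution.

Conversely, the robot never passes a valve backward. At the first such event, the valve would either have been passed forward exactly once, or be the untouched final valve of an unchosen branch. Both cases are illegal. So a solution chooses one branch per variable. Its first-visit path crosses a door in each clause, and the key tunnel of that door must have been used. The assignment therefore satisfies the formula.

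*Suppose there is a closing but no opening.* Choose a closing x₁⋯x_m that is shortest over all states. Put x₁ on the branch that makes the literal false, and put x₂, …, x_m in series on the clause branch. Under a satisfying assignment, each gadget is unused or sees only x₁ or only x₂⋯x_m. These words are legal by minimality.

Conversely, the first-visit path of a solution selects one branch in every block. Suppose it contains both parts of one gadget. Then x₁ was that gadget's first transition. Each of x₂, …, x_m was open at the first use of its tunnel. Since there is no opening, all of them were open immediately after x₁. By minimality, x₂⋯x_m was legal in that state, so the closing is legal. This contradiction shows that the selected assignment is satisfying. ∎

## 3 Planarity Can Make Motion Planning Easy

In this section, we solve a planar path problem and use it to separate planar from general motion planning.

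### 3.1 Parallel Forbidden Pairs

A *dart* of a plane multigraph is an edge with a direction. It has a left face and a right face. Two darts on different edges are *parallel* if the right face of one is the left face of the other.

Our algorithm repeatedly finds a leftmost path in a covering space. These tools are familiar from planar flows [10, 12] and planar disjoint paths [15]. The additional point here is that they also respect the order in which a path uses two darts.

**Lemma 10.** *Suppose we are given a plane multigraph, vertices s and t, a set of usable darts, and a set Π of ordered pairs of parallel darts. Call a simple s–t path of usable darts* good *if there is no (x,y) ∈ Π for which it uses x and later y. The existence of a good path is decidable in polynomial time.*

*Proof.* We may assume that s ≠ t, that the graph is connected and loopless, and that no usable dart enters s or leaves t. Let m be the number of edges.

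**The strip.** View the graph on a sphere. By following a shortest dual path, draw a curve from s to t that crosses each edge and face at most once. Cut along it to obtain a *sheet*, and glue copies of the sheet side by side, indexed by the integers. The result is an infinite horizontal strip whose bottom represents s and whose top represents t. Let τ be the shift by one sheet to the right.

A simple s–t path P lifts to disjoint bottom-to-top paths τᵏP̃, ordered from left to right. Two facts follow.

1. If a face φ is left of P̃, then so is τᵏφ for every k ≤ 0.
2. If φ is incident to an edge of P̃, then τᵏφ is right of P̃ for every k ≥ 1.

For the second fact, observe that τᵏφ is incident to an edge lying strictly right of P̃.

Let A initially contain all lifts of usable darts within sheets −m, …, m. If a good path exists, fix one, together with a lift P̃ ⊆ A. We will delete darts from A while preserving P̃ ⊆ A.

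**Finding a candidate.** Start a set F with all faces that meet a sheet numbered below −m. Whenever a dart outside A has its left face in F, add its right face to F. By induction, F lies left of every simple bottom-to-top path in A. If F acquires a face meeting a sheet numbered above m, there is no such path, and we reject.

Otherwise, consider the darts with left face in F and right face outside F. They all belong to A. Equally many enter and leave each interior vertex, at least one leaves the bottom, and none enters the bottom. So they contain a simple bottom-to-top path M.

Project M to a walk in the original graph. If no pair of Π occurs in order on this walk, erase its cycles to obtain a good path, and accept.

**Deleting a dart.** Otherwise, M contains lifts of a forbidden pair in the forbidden order. Name these lifts e and e′, regardless of which comes first, so that for some integer k,

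right(e) = τᵏ left(e′).

Both left(e) and left(e′) belong to F, so both are left of P̃.

If k ≤ 0, then right(e) is left of P̃ by fact 1. Hence e is not on P̃, and we delete e.

If k ≥ 1, we delete e′. To justify this, suppose e′ is on P̃. By fact 2, right(e) is right of P̃. Since left(e) is left of P̃, the dart e is also on P̃.

We claim that e and e′ occur in the same order on P̃ as on M. The faces of F, together with the open edges between them, form a connected open region lying left of both paths. In this region draw a tripod with one leg running to the far left and the other two ending at the midpoints of e and e′. The region left of either path is a disk. So for both paths, the order of the two midpoints is determined by the cyclic order of the legs at the tripod's center. This proves the claim, which contradicts the goodness of P.

**Running time.** Each unsuccessful round deletes one of O(m²) darts. Each round is a graph search on O(m) sheets. ∎

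For example, take a one-way exclusive pair whose tunnels run side by side in the same direction. Motion planning with it is NP-complete by Lemma 6. The planar problem is in P by Lemma 10, with both orders of the two tunnels forbidden.

### 3.2 PSPACE-completeness versus P

The *trap* has three one-way tunnels running from west to east. From south to north, they are the *trip*, the *gate*, and the *reset*. The table gives the state after each traversal.

| State | trip | gate | reset |
|---|---|---|---|
| safe | armed | safe | safe |
| armed | jammed | armed | safe |
| jammed | jammed | not open | jammed |

**Theorem 11.** *Motion planning with the trap is PSPACE-complete. Planar motion planning with the trap is in P.*

*Proof.* A directed *self-closing door* has two one-way tunnels. The first is always available and opens the second. The second closes when it is traversed. Motion planning with this gadget is PSPACE-complete [4].

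Connect the exit of the trip to the entrance of the gate. The combined tunnel can be passed from the safe state, and doing so arms the trap. Entering it in the armed state strands the robot. Together with the reset, it simulates a self-closing door. Containment in PSPACE holds for all finite gadgets [9].

Now consider a planar system. Contract each junction to a vertex and regard tunnels as edges. Make the initially open traversals usable. Let Π contain (trip, gate) for each initially armed trap. By Lemma 10, it suffices to show that the system is solvable exactly when a good path exists.

A good path uses each trip at most once. So an initially safe trap never jams, and an initially armed trap does not jam before its gate is used. Hence a good path is a solution.

Conversely, let W be a solution and P its first-visit path. Jamming is permanent, so all darts of P are usable. Suppose P uses the trip and later the gate of an initially armed trap. Let W₀ be the part of W before its first use of that trip. The trip did not jam the trap, so W₀ traverses the reset.

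Form a simple closed curve C by following P from the midpoint of the trip to the midpoint of the gate, and then going south inside the gadget to the starting point. Every junction on C is first visited after W₀. Every tunnel that C follows, in whole or in part, has an endpoint on C. Therefore W₀ does not meet C.

Inside the gadget, C runs east along the first half of the gate, turns south, and continues east along the second half of the trip. The reset is on its left, and the entrance of the trip is on its right. The walk W₀ visits both, contradicting the Jordan curve theorem. So P is good. ∎

## 4 Planar Motion Planning with Tunnel Gadgets

We now determine when planarity helps. Throughout this section, 𝒢 is a finite set of planar tunnel gadgets that simulates a single-use edge in the plane. Every DAG tunnel gadget with a transition does so [9]. We regard this edge as a member of 𝒢.

We build an exclusive crossover first from openings and then from closings. The remaining cases will be easy.

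### 4.1 Openings

**Lemma 12.** *If 𝒢 has an opening, then it simulates an exclusive crossover in the plane.*

*Proof.* The asymmetric system in the proof of Theorem 9 is planar, so Lemma 5 provides dicrumblers.

We first build a *button door*. This is a one-way passage that can be used at most once, with a third terminal called its *button*. A visit to the button lets the robot open the passage. Without such a visit the passage stays shut. The robot cannot travel between the button and the passage.

If the key and door do not cross, join the two ends of the key to form the button. If they cross, put the doors of two copies in series. Then attach to the button a loop that crosses the first door by its key and crosses back by the second key. In either case, put dicrumblers at both ends of the passage. By reflection, the button can be on either side.

Next take the following junctions, at the indicated points:

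d = (0,2), J = (3,2), a = (2,0), K = (3,−2), M = (4,0), c = (6,0), b = (8,0).

Add dicrumblers d→J, a→J, J→M, a→K, and K→M. Add three button doors:

| Door | Position | Passage | Button |
|---|---|---|---|
| 1 | (1,1) | J→a | d |
| 2 | (5,0) | M→c | J |
| 3 | (7,0) | c→b | K |

With straight segments, this drawing has no crossings. The terminals d, c, b, a occur in this order on the outer face. We check that it is a negative interaction.

- The pass (a,c) is legal, by the route a, J, M, c.
- The pass (d,b) is legal, by the route d, J, a, K, M, c, b.
- The pass (a,b) is illegal. A robot starting at a cannot reach d, so door 1 stays shut. It can then visit only one of J and K, but doors 2 and 3 require both.
- The word (a,c)(d,b) is illegal, because it uses door 2 twice.

Since c and d are consecutive, Lemma 4 applies. ∎

### 4.2 Closings

A *chain* is a system whose connections join open traversals of distinct tunnels end to end. It is *flat* if it has a planar drawing with its two ends on a common face. It is *blocked* if the robot cannot travel from its beginning to its end.

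A closing is *flat* if the chain formed from its traversals, in one copy of the gadget, is flat. Two traversals can be crossing, antiparallel, or parallel. A closing of length two is flat in the first two cases. In the parallel case, the connection between the traversals separates the ends of the chain.

**Lemma 13.** *If 𝒢 builds a flat blocked chain, then it simulates an exclusive crossover in the plane.*

*Proof.* Choose a flat blocked chain with as few traversals as possible. It has at least two. Let a and b be its ends.

Follow the boundary of their common face from a until it meets a connection, and cut that connection. This leaves a chain X from a to c and a chain Y from d to b. Both are flat, so neither is blocked, by minimality.

The chains X and Y share a gadget, since otherwise they could be traversed in succession. Thus the cut connection was not a bridge, and it had a different face on its other side. On the merged face, c and d are therefore consecutive among the four terminals. The system is a negative interaction. If 𝒢 simulates a dicrumbler in the plane, Lemma 4 finishes the proof.

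Otherwise, the single-use edge is a crumbler. By Lemma 5, reachability between two terminals on a common face is symmetric in every configuration of every planar system.

Put crumblers at both ends of X and of Y, and write X⁻¹ and Y⁻¹ for the backward passes. Each of the four passes is legal alone, and XY is illegal. Symmetry gives three more illegal words.

- XY⁻¹ is illegal, by symmetry in each configuration reachable by X.
- Y⁻¹X⁻¹ is illegal, by symmetry in the system with c and d reconnected.
- Y⁻¹X is illegal, by symmetry in each configuration reachable by Y⁻¹.

Call the directions X and Y⁻¹ *inward*. We have two single-use strands such that going inward on either one blocks the other in both directions. We may assume that the strands run side by side, because if they cross we can put two copies in series.

Now let four arms meet at a central junction. Between each two neighboring arms, install a copy of this construction, with one strand on each arm and with inward pointing toward the center. A robot entering along any arm blocks both neighboring arms. It can leave only by the opposite arm, after which all four arms are unusable. This is an exclusive crossover. ∎

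### 4.3 The Trichotomy

**Theorem 14.** *Let 𝒢 be a finite set of planar tunnel gadgets that simulates a single-use edge in the plane.*

1. *If 𝒢 has no opening and no closing, then motion planning is in NL.*
2. *Planar motion planning is NP-hard, even with s and t on a common face, if 𝒢 has*
   - *(a) an opening,*
   - *(b) a flat closing, or*
   - *(c) a closing and, possibly in another gadget, a state with two crossing open traversals.*
3. *In every other case, general motion planning is NP-hard, but planar motion planning with s and t on a common face is in NL. If every gadget has at most two tunnels, then planar motion planning is in P wherever s and t lie.*

*Proof.* Part 1 is Lemma 2. Case 2(a) follows from Lemmas 12 and 6.

For the other hard cases, form the chain of a closing and insert a single-use edge into each connection. A robot crossing this chain would perform exactly the closing, so the chain is blocked. In case 2(b), it is flat. In case 2(c), draw it with its ends on the outer face, allowing connections to cross. Replace each crossing by the gadget with crossing open traversals, directed along the chain. This gives a flat blocked chain. In both cases Lemmas 13 and 6 apply.

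Consider part 3. Add to 𝒢 a one-state gadget with two crossing two-way tunnels. This does not change the general problem, and it puts the set in case 2(c). So the general problem is NP-hard.

Now take a planar system of 𝒢. Since there is no opening, a tunnel that is initially closed in both directions stays closed, and we delete it. The remaining tunnels do not cross, so they form a plane multigraph on the junctions.

*Suppose s and t share a face.* By Lemma 2, a solution requires a simple static path from s to t. Given such a path, complete it to a simple closed curve through the common face. For each gadget, this curve shows that the traversals used in that gadget form a flat chain. There is no flat closing, so those traversals form a legal word. Hence the problem is reachability in the static graph.

*Suppose every gadget has at most two tunnels.* Let Π consist of the closings of the gadgets in their initial states. None is flat, so each is an ordered pair of parallel darts. Make the initially open traversals usable. Every good path is then a solution.

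Conversely, consider the first-visit path of a solution. Its traversals are initially open, because there is no opening. Suppose it uses x and later y in one gadget. Then x is that gadget's first transition, and only the tunnel of x is used before y. Those transitions cannot open y, so y is open immediately after x. Thus xy is legal, and the path is good. Lemma 10 completes the proof. ∎

## 5 Applications

We give two consequences that can be used without further gadget constructions.

### 5.1 Single-Use Rooms

A *single-use room* has disjoint sets of entrances and exits, a nonempty set T of allowed entrance–exit pairs, and permits one transition in total. The following is a directed counterpart of Szeider's dichotomy for forbidden transitions [16].

**Corollary 15.** *Motion planning with a single-use room is NL-complete if T is a Cartesian product, and is NP-complete otherwise.*

*Proof.* The room has no opening. It has a closing exactly when there are (a,c), (d,b) ∈ T with (a,b) ∉ T. Apply Corollary 8. ∎

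### 5.2 Switches and Doors without Crossovers

The standard NP-hardness framework for platform games [1] requires a crossover, as do the bounded reductions of [9]. Theorem 14 removes that requirement for games with the following two components.

**Corollary 16.** *Planar motion planning is NP-hard with a single-use edge and any tunnel gadget in which traversing one tunnel opens another.*

The tunnels may have any directions and any cyclic order, and traversals may have any other effects on the gadget's state.

## 6 Open Problems

1. Can the dicrumbler in Theorem 7 be replaced by a crumbler? This would complete the classification of all DAG gadgets. The criterion would have to change. A single-use switch that joins x to y and x to z in both directions, but not y to z, has the closing (y,x)(x,z). Yet it is solvable in polynomial time by matching [16].
2. Which of the hard gadget sets in Theorem 7 are PSPACE-complete? The trap shows that this can happen without any opening.
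3. What is the planar classification for three or more tunnels when s and t do not share a face, and what is it for gadgets without tunnels?

## References

1. G. Aloupis, E. D. Demaine, A. Guo, and G. Viglietta. Classic Nintendo games are (computationally) hard. *Theoretical Computer Science* 586, 2015.
2. H. Ani, E. D. Demaine, J. Diomidova, D. Hendrickson, and J. Lynch. Traversability, reconfiguration, and reachability in the gadget framework. arXiv:2204.00600.
3. H. Ani, E. D. Demaine, D. Hendrickson, and J. Lynch. Trains, games, and complexity: 0/1/2-player motion planning through input/output gadgets. arXiv:2005.03192.
4. MIT Gadgets Group, J. Bosboom, E. D. Demaine, J. Diomidova, D. Hendrickson, H. Layers, and J. Lynch. Walking through doors is hard, even without staircases: Universality and PSPACE-hardness of planar door gadgets. arXiv:2006.01256.
5. J.-Y. Cai, P. Lu, and M. Xia. Holographic algorithms with matchgates capture precisely tractable planar #CSP. *FOCS*, 2010.
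6. L. Chung, E. D. Demaine, J. Diomidova, D. Hendrickson, V. Hu, H. Layers, J. Lynch, and R. Nag. Gadgets and gizmos: A formal model of simulation in the gadget framework for motion planning. arXiv:2612.10147.
7. E. D. Demaine, M. L. Demaine, M. Hoffmann, and J. O'Rourke. Pushing blocks is hard. *Computational Geometry* 26, 2003.
8. E. D. Demaine, I. Grosof, J. Lynch, and M. Rudoy. Computational complexity of motion planning of a robot through simple gadgets. *FUN*, 2018.
9. E. D. Demaine, D. Hendrickson, and J. Lynch. Toward a general complexity theory of motion planning: Characterizing which gadgets make games hard. *ITCS*, 2020. arXiv:1812.03592.
10. J. Erickson. Maximum flows and parametric shortest paths in planar graphs. *SODA*, 2010.
11. H. N. Gabow, S. N. Maheshwari, and L. J. Osterweil. On two problems in the generation of program test paths. *IEEE Transactions on Software Engineering* 2, 1976.
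12. S. Khuller, J. Naor, and P. Klein. The lattice structure of flow in planar graphs. *SIAM Journal on Discrete Mathematics* 6, 1993.
13. D. Marx. On the optimality of planar and geometric approximation schemes. *FOCS*, 2007.
14. T. J. Schaefer. The complexity of satisfiability problems. *STOC*, 1978.
15. A. Schrijver. Finding k disjoint paths in a directed planar graph. *SIAM Journal on Computing* 23, 1994.
16. S. Szeider. Finding paths in graphs avoiding forbidden transitions. *Discrete Applied Mathematics* 126, 2003.
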